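\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\per}{{\rm per}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Permanents of polystochastic matrices of order $5$ and of other prime orders in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polystochastic matrix is a nonnegative multidimensional array with all line sums equal to $1$. Taranenko conjectured that its permanent is positive if the order is odd or the dimension is even. This was known for orders up to $4$. We prove it for order $5$ in all sufficiently large dimensions $d$, with a lower bound $c\cdot 120^{d-1}$ that is optimal up to the constant. For every prime order $p\geq 5$, we characterize the matrices with permanent $o((p!)^d)$, and we prove the conjecture in large dimension for matrices whose symmetry group is transitive on all but at most two positions.
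\end{abstract}

Keywords: polystochastic matrix, permanent of multidimensional matrix, latin hypercube, transversal, sumset.

MSC[2020] 15B51, 15A15, 05B15, 11B30

\section{Introduction}

Let $A=(a_x)$, $x\in\{0,\dots,n-1\}^d$, be a $d$-dimensional matrix of order $n$. Fixing the values in some positions of the index gives a \textit{plane} of $A$. It is a \textit{hyperplane} if one position is fixed and a \textit{line} if one position is free. The matrix is \textit{polystochastic} if it is nonnegative and all its lines have sum $1$. Matrices that differ by a reordering of positions and of parallel hyperplanes are \textit{equivalent}.

A \textit{diagonal} consists of $n$ indices, no two of which agree in any position. The \textit{permanent} $\per A$ is obtained by multiplying the entries along each of the $(n!)^{d-1}$ diagonals and adding the results. Polystochastic $(0,1)$-matrices encode $(d-1)$-dimensional latin hypercubes, and their permanents count transversals.

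For $d=2$ the permanent of a polystochastic matrix is positive by the Birkhoff theorem. For even $n$ and odd $d$ it can vanish. The basic example is the matrix supported on $x_1+\dots+x_d\equiv0 \pmod n$ (see~\cite{Wan}), and Child and Wanless~\cite{ChW} found many others by altering a few of its hyperplanes. The following conjecture says that no other parameters are exceptional. Its $(0,1)$-case is due to Wanless~\cite{Wan} and contains Ryser's conjecture on latin squares.

\begin{conjecture}[Taranenko,~\cite{T16}]\label{conj}
If $n$ is odd or $d$ is even, then $\per A>0$ for all $d$-dimensional polystochastic matrices $A$ of order $n$.
\end{conjecture}

Orders $2$ and $3$ were settled in~\cite{T16}. Perezhogin, Potapov, Taranenko, and Vladimirov~\cite{PPTV} settled order $4$ by listing, with the help of a computer, all polystochastic matrices of that order with zero permanent. For order $5$, Perezhogin, Potapov, and Vladimirov~\cite{PPV} proved the $(0,1)$-case. This does not give the general case, because a polystochastic matrix need not be a convex combination of polystochastic $(0,1)$-matrices. Counts of order $(n!)^{d-1}$ were obtained by Taranenko~\cite{T17,T20} for iterated quasigroups.

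In this paper we prove Conjecture~\ref{conj} for order $5$ and all large $d$, and show that the permanent is then within a constant factor of the trivial upper bound $120^{d-1}$. For every prime $p\ge5$ we obtain an asymptotic counterpart of the characterization in~\cite{PPTV}: the permanent can be $o((p!)^d)$ only because of an obstruction modulo $p$, in which all but boundedly many positions enter through their sum. It follows, for example, that symmetric latin hypercubes of order $p$ and large dimension have transversals.

We do not obtain an explicit bound on the dimension. Small dimensions for order $5$, and general matrices of orders $n\geq6$, remain open.

\section{Definitions, preliminary results, and the proof outline}

\subsection{Diagonals, contractions, and limit matrices}

Throughout, the order is a prime $p\ge5$, indices (or \textit{points}) lie in $X=\Z_p^d$, and $\omega=e^{2\pi i/p}$. We write $x^{j\to a}$ for $x$ with the $j$th component replaced by $a$. Diagonals $(x^1,\dots,x^p)$ are ordered, so a random diagonal consists of $d$ independent random permutations.

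We represent $A$ by the function $f(x)=pa_x$. Then $0\le f\le p$, and $f-1$ is a combination of characters $\omega^{\xi\cdot x}$ with all $\xi_j\neq0$. Put
$$\Lambda(f_1,\dots,f_p)=\E f_1(x^1)\cdots f_p(x^p),\qquad \Phi(x)=x_1+\dots+x_d .$$
We have $\per A=p^{-p}(p!)^{d-1}\Lambda(f,\dots,f)$, and $\sum_i\Phi(x^i)=0$ on every diagonal.

For $k<d$, the \textit{$k$-contraction} of $A$ is the $(k+1)$-dimensional polystochastic matrix $B$ in which $B(y,z)$ is the average of $a_x$ over all $x$ with $(x_1,\dots,x_k)=y$ and $x_{k+1}+\dots+x_d=z$. Its \textit{zero-sum density} is
$$\zeta(B)=\E\sum_{z_1+\dots+z_p=0}B(y^1,z_1)\cdots B(y^p,z_p),$$
where $(y^1,\dots,y^p)$ is a random diagonal of $\Z_p^k$.

A \textit{limit matrix} is a nonprincipal ultraproduct of polystochastic matrices of order $p$ whose dimensions tend to infinity. We use the usual language of nonstandard analysis~\cite{Gol}. Thus $d$ is an infinite hyperinteger, and points and diagonals carry Loeb probability measures. Bounded internal functions are identified with their standard parts, and ``finite'' means bounded by an ordinary integer. A limit matrix is \textit{degenerate} if $\Lambda(f,\dots,f)$ has standard part $0$.

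For a real $\lambda\in(0,1)$, the noise operator $T_\lambda$ multiplies $\omega^{\xi\cdot x}$ by $\lambda^{|\xi|}$, where the \textit{degree} $|\xi|$ is the number of nonzero components. Call $h\in L^2(X)$ \textit{stable} if $T_\lambda h\to h$ as $\lambda\to1$. Equivalently, $\E|h(x)-h(x')|^2\to0$, where $x'$ is obtained by resampling each component with probability $1-\lambda$. Stable functions form a closed subspace preserved by Lipschitz maps, so they form $L^2(\cS)$ for a $\sigma$-algebra $\cS$. Since $T_\lambda$ is self-adjoint and its range consists of stable functions,
\begin{equation}\label{noise}
T_\lambda h\to\E[h\mid\cS]\quad\text{as }\lambda\to1 .
\end{equation}
Let $\cJ\subseteq\cS$ be the $\sigma$-algebra generated by the individual components $x_j$. Every $\cJ$-measurable function depends on countably many positions.

\subsection{Correlations and sumsets}

A \textit{product function} has the form $u(x)=\prod_ju_j(x_j)$ with $|u_j|=1$ and $u_j(0)=1$. The next two results concern ordinary finite $d$, and their constants do not depend on $d$.

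\begin{proposition}[Bhangale, Khot, Liu, Minzer,~\cite{BKLM}, Theorem 1]\label{inverse}
For every $\varepsilon>0$ there are $D$ and $\delta>0$ with the following property. If $|f_i|\le1$ and $|\Lambda(f_1,\dots,f_p)|\ge\varepsilon$, then $|\langle f_1,Lu\rangle|\ge\delta$ for a product function $u$ and a function $L$ of degree at most $D$ with $\|L\|_2\le1$.
\end{proposition}

The cited theorem holds for every distribution on triples whose three pair marginals have connected supports. We apply it to $(x^1_j,x^2_j,(x^3_j,\dots,x^p_j))$.

\begin{proposition}[H\k{a}z{\l}a, Holenstein, Mossel,~\cite{HHM}, Theorem 3.3]\label{hit}
For every $\eta>0$ there are $D$ and $\gamma,c>0$ with the following property. If $f_1,\dots,f_{p-1}:X\to[0,1]$ have means at least $\eta$, and their Fourier coefficients of degrees $1,\dots,D$ have modulus at most $\gamma$, then $\Lambda(f_1,\dots,f_{p-1},1)\ge c$.
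\end{proposition}

Here the cited theorem requires the maximal correlation between $x^1_j$ and $(x^2_j,\dots,x^{p-1}_j)$ to be less than $1$. This holds because any two values of the former are compatible with a common value of the latter.

We write $\mu$ for normalized Haar measure and give the circle length $1$.

\begin{proposition}[Kneser,~\cite{Kn}, S\"atze 1 and 2]\label{kneser}
Let $A,B$ be $\sigma$-compact sets of positive measure in a compact abelian group $K$.
\begin{enumerate}
\item If $\mu(A+B)<\mu(A)+\mu(B)$, then $A+B$ is a union of cosets of an open subgroup. In particular, $\mu(A+B)\ge\min(1,\mu(A)+\mu(B))$ for connected $K$.
\item If $K$ is connected and $\mu(A+B)=\mu(A)+\mu(B)<1$, then, up to null sets, $A$ and $B$ are preimages of arcs under one character of $K$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Kemperman,~\cite{Kem}]\label{kemp}
Let $A,B,C$ be nonempty subsets of a finite abelian group $G$, none of them contained in a coset of a proper subgroup. Suppose that $0\notin A+B+C$ and $|A|+|B|+|C|>|G|$. Then a homomorphism of $G$ onto some $\Z_N$ maps $B$ into $b+1$ consecutive residues, where $b\ge1$ and $b/N\le1-(|A|+|C|)/|G|$.
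\end{proposition}

\begin{proof}
Enlarge the triple to a maximal one. By Kemperman's theorem in the form of~\cite[Theorem 4.5]{BDM}, it is a pure or impure chord relative to a subgroup $H$. So $G/H=\Z_N$, and the three sets project onto intervals of sizes $a+1,b+1,c+1\ge2$. For a pure chord, $a+b+c=N-2$. For an impure chord, $a+b+c=N-1$, and after translation the three sets meet $H$, so any two of them have at most $|H|$ elements in $H$ together. In both cases $|A|+|C|\le(N-b)|H|$.
\end{proof}

We also use the Cauchy--Davenport inequality $|A+B|\ge\min(p,|A|+|B|-1)$ in $\Z_p$ and the following observation.

\begin{proposition}\label{three}
A function $\Z_p\to\Z_p$ whose values sum to zero is constant or takes at least three values.
\end{proposition}

\begin{proof}
If $k\alpha+(p-k)\beta=0$ and $0<k<p$, then $\alpha=\beta$.
\end{proof}

\subsection{Main results and proof outline}

\begin{theorem}\label{main5}
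There are $c>0$ and $d_0$ such that every polystochastic matrix $A$ of order $5$ and dimension $d\ge d_0$ satisfies $\per A\ge c\cdot120^{d-1}$.
\end{theorem}

\begin{theorem}\label{mainp}
Let $A_m$ be polystochastic matrices of prime order $p\ge5$ and dimensions $d_m\to\infty$. The following are equivalent.
\begin{enumerate}
\item $\per A_m=o((p!)^{d_m})$.
\item For every $\varepsilon>0$ there is $r$ such that, for all large $m$, some matrix equivalent to $A_m$ has a $k$-contraction $B$ with $k\le r$ and $\zeta(B)\le\varepsilon$.
\end{enumerate}
\end{theorem}

The \textit{symmetry group} of a matrix consists of the equivalences that map it to itself.

\begin{theorem}\label{mainsym}
For every prime $p\ge5$ there are $c>0$ and $d_0$ with the following property. If $A$ is a polystochastic matrix of order $p$ and dimension $d\ge d_0$ whose symmetry group has an orbit of at least $d-2$ positions, then $\per A\ge c\,(p!)^{d-1}$.
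\end{theorem}

The proofs pass to an infinite version of a contraction. A \textit{profile} is a measurable function $P:\Z_p^{\mathbb N}\times\Z_p\to[0,1]$ such that almost everywhere
\begin{equation}\label{prof}
\sum_gP(y,g)=1\qquad\text{and}\qquad\sum_aP(y^{j\to a},z+a)=1\quad\text{for all }j,z.
\end{equation}
It is \textit{zero-free} if $0\notin\supp P(y^1,\cdot)+\dots+\supp P(y^p,\cdot)$ for almost every diagonal. The profile of a limit matrix is
$$P(x,g)=\E[f\,1_{\Phi=g}\mid\cJ].$$
It depends on countably many positions. It satisfies~\eqref{prof} because $A$ is polystochastic and $\Phi$ is uniform and independent of $\cJ$.

\begin{lemma}\label{structure}
Every degenerate limit matrix is equivalent to one whose profile $P$ is zero-free and takes the value $1$ on a set of positive measure.
\end{lemma}

We prove this in three steps. In Section~\ref{secgroup} the permanent is expressed through convolutions on a compact abelian group. In Section~\ref{secsum} we show that such a convolution vanishes only if one factor is supported on a coset. In Section~\ref{seccount} we remove the dependence on all but countably many positions, and deduce Theorems~\ref{mainp} and~\ref{mainsym}. Theorem~\ref{main5} then follows from a combinatorial lemma proved in Section~\ref{secfive}.

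\begin{lemma}\label{nofive}
For $p=5$ there are no zero-free profiles.
\end{lemma}

\section{Reduction to a compact abelian group}\label{secgroup}

Fix a limit matrix. We separate product functions from stable functions, in the spirit of the mixed invariance principle of Bhangale, Khot, and Minzer~\cite{BKM}.

Let $\cU$ be the group of internal product functions, and put $V(u)=\sum_j{\rm Var}\,u_j$. We have
$$\langle T_\lambda u,u\rangle=\prod_j\bigl(1-(1-\lambda){\rm Var}\,u_j\bigr).$$
So $u$ is stable if $V(u)$ is finite, and is orthogonal to $L^2(\cS)$ otherwise. If $u_j=e^{i\theta_j}$ with $|\theta_j|\le\pi$, then ${\rm Var}\,u_j$ is within constant factors of $\|\theta_j\|_2^2$. Hence the functions with finite $V$ form a divisible subgroup $\cU_0$, and $\cU=\cU_0\times\cU_1$ for some subgroup $\cU_1$.

The spaces $uL^2(\cS)$, $u\in\cU_1$, are pairwise orthogonal. Therefore the set
$$Z=\{u\in\cU_1\setminus\{1\}:\ \E[f\bar u\mid\cS]\ne0\}$$
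is countable. Let $\Gamma$ be the group generated by $Z$, and let $K$ be its compact dual, written additively. We regard elements of $\Gamma$ also as characters of $K$. Evaluation at a point defines a map $\kappa:X\to K$, which is Haar distributed and independent of $\cS$. The element $t=\sum_i\kappa(x^i)$ is the same for all diagonals.

Call $F:K\to[0,p]$ \textit{admissible} if it has mean $1$ and its Fourier spectrum lies in $Z\cup\{1\}$. Write
$$\E[f\mid\cS,\kappa](x)=F_x(\kappa(x)),$$
where $F_x$ depends on $x$ in an $\cS$-measurable way. Then $\widehat{F_x}(u)=\E[f\bar u\mid\cS]$. Since $T_\lambda(f-1)=0$, almost every $F_x$ is admissible.

\begin{proposition}\label{count}
$\Lambda(f,\dots,f)=\E\,(F_{x^1}*\dots*F_{x^p})(t)$.
\end{proposition}

\begin{proof}
The bounded function $h=f-\E[f\mid\cS,\kappa]$ is orthogonal to $uL^2(\cS)$ for all $u\in\cU$. Thus $T_{1/2}(h\bar u)=0$, and $h\bar u$ has no Fourier weight in any finite degree. By Proposition~\ref{inverse}, we may replace each $f$ in $\Lambda$ by $\E[f\mid\cS,\kappa]$.

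Let $u^{(1)},\dots,u^{(p)}\in\Gamma$. Then $w=\prod_iu^{(i)}(x^i)$ is a product of unimodular functions $w_j$ of the $d$ independent permutations. Exchanging the values $a,b$ of $x^i_j$ and $x^k_j$ multiplies $w_j$ by $v_j(b)/v_j(a)$, where $v=u^{(i)}/u^{(k)}$. Hence ${\rm Var}\,v_j=O({\rm Var}\,w_j)$.

If the $u^{(i)}$ are not all equal, then $\sum_j{\rm Var}\,w_j$ is infinite. As above, $w$ is then orthogonal to all stable functions of the diagonal, including $\prod_ih_i(x^i)$ with bounded stable $h_i$. If all $u^{(i)}$ equal $u$, then $w=u(t)$. So, conditionally on the $p$ copies of $\cS$, the tuple $(\kappa(x^i))_i$ is uniform among the tuples with sum $t$. This gives the formula.
\end{proof}

The line sums restrict the set $Z$ as follows.

\begin{proposition}\label{spectrum}
\begin{enumerate}
\item For every $u\in Z$, the sum $\sum_j|\E u_j|^2$ is finite.
\item If $u\in\Gamma$ maps the support of an admissible function into an arc of length $1/p$, then $u$ has order at most $p$.
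\end{enumerate}
\end{proposition}

\begin{proof}
1. The function $h=(f-1)\bar u$ lies in the tensor product of the orthogonal complements of the $\bar u_j$. A unit vector $v\perp\bar u_j$ has $|\E v|^2\le1-|\E u_j|^2$ by Bessel's inequality. Hence
$$\langle T_\lambda h,h\rangle\le\|h\|_2^2\prod_j\bigl(1-(1-\lambda)|\E u_j|^2\bigr).$$
If the sum were infinite, then~\eqref{noise} would give $\E[f\bar u\mid\cS]=\E[h\mid\cS]=0$.

2. Suppose that the order exceeds $p$. For $1\le k<p/2$, the character $u^k$ maps the support into an arc shorter than a half-circle, so $u^k\in Z$. Put $\eta_j=\max_{1\le k<p/2}|\E u_j^k|$. Then $\sum_j\eta_j^2$ is finite.

By Newton's identities, the elementary symmetric functions $e_k$ of the $p$ values of $u_j$ are $O(\eta_j)$ for $1\le k<p/2$. These values are unimodular, so $|e_{p-k}|=|e_k|$. Substituting $u_j(a)$ into $\prod_b(z-u_j(b))$ gives $u_j(a)^p=e_p+O(\eta_j)$. Therefore $u^p\in\cU_0\cap\Gamma=\{1\}$, a contradiction.
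\end{proof}

Call a position $j$ \textit{typical} if $\E u_j$ is infinitesimal for all $u\in Z$. All but countably many positions are typical. Define $t_{j,a}\in K$ by letting $u(t_{j,a})$ be the standard part of $u_j(a)$. Comparing Fourier coefficients, we get
\begin{equation}\label{tile}
\sum_aF(k+t_{j,a})=p\quad\text{almost everywhere}
\end{equation}
for typical $j$ and admissible $F$.

The elements $t_{j,a}$ with typical $j$ generate every finite quotient of $K$. Indeed, let $u\in\Gamma\setminus\{1\}$ have finite order. The set of $j$ with $u_j\not\equiv1$ is internal and infinite. So it is uncountable and contains a typical position.

\section{Functions with vanishing convolution}\label{secsum}

\begin{lemma}\label{coset}
If $F_1,\dots,F_p$ are admissible and $(F_1*\dots*F_p)(t)=0$, then some $F_i$ is supported, up to a null set, on a coset of a proper open subgroup.
\end{lemma}

\begin{proof}
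Assume the contrary. The sets $S_i=\{F_i>0\}$ have measure at least $1/p$. After discarding null sets, they are $\sigma$-compact and consist of density points for a suitable sequence of symmetric neighbourhoods of zero. Then $F_1*\dots*F_k>0$ on $S_1+\dots+S_k$ for $k\ge2$. In particular, $t\notin S_1+\dots+S_p$.

\textit{Step 1: reduction to the equality case.} Let $1\le k\le p-2$ and $X_k=S_1+\dots+S_k$. Suppose that $\mu(X_{k+1})<\mu(X_k)+1/p$. By Proposition~\ref{kneser}, $X_{k+1}$ is a union of cosets of an open subgroup $H$. Its complement $Y$ contains a translate of $-S_p$.

So Proposition~\ref{kemp} applies to the images of $X_k$, $S_{k+1}$, and $-Y$ in $K/H$, and it gives $b/N<1/p$. Thus a character of order $N>p$ maps $S_{k+1}$ into an arc of length $1/p$, contrary to Proposition~\ref{spectrum}.

Hence $\mu(X_{k+1})\ge\mu(X_k)+1/p$ for all these $k$. Also $\mu(X_{p-1})\le1-\mu(S_p)\le1-1/p$. It follows that $\mu(S_1)=1/p$ and $\mu(S_1+S_2)=2/p$. By symmetry $\mu(S_2)=1/p$, so $F_i=p1_{S_i}$ for $i=1,2$.

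Replace $K$ by the quotient dual to the group generated by the spectra of $F_1$ and $F_2$. Choosing density points again, we retain $\mu(S_1+S_2)\le2/p$.

\textit{Step 2: the group is connected or has $p$ components.} We begin with the dilation argument for tilings (see~\cite{Tij}). Let $j$ be typical and $i\in\{1,2\}$. By~\eqref{tile}, the identity
$$\sum_a1_{S_i}(k+mt_{j,a})=1$$
holds for $m=1$. Suppose that it holds for $m$, and let $q\ne p$ be prime. Raising the sum of the translation operators to the power $q$, we see that the left side for $qm$ is congruent to $p^{q-1}\equiv1$ modulo $q$. It is nonnegative with mean $1$, so it equals $1$. Thus the identity holds for $m=1,\dots,p-1$.

For every $u\ne1$ in the two spectra, the numbers $u(t_{j,a})$ therefore have vanishing power sums of degrees $1,\dots,p-1$. Since $t_{j,0}=0$, they are the distinct $p$th roots of unity. So each $t_{j,a}$ with $a\ne0$ has order $p$, and $S_i$ meets almost every coset of $\langle t_{j,a}\rangle$ exactly once. In particular, all finite quotients of $K$ are $p$-groups.

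Fix one such element $\delta$, and let $W=W'\oplus\langle\delta\rangle$ be generated by $\delta$ and finitely many others. On almost every coset of $W$, the set $S_i$ is the graph of a function $c_i:W'\to\Z_p$. Along a line in the direction of the projection of a generator, $c_i$ is a bijection plus a linear function, so its values sum to zero.

The sum of two such graphs has, over $w\in W'$, the values of $v\mapsto c_1(v)+c_2(w-v)$. By Proposition~\ref{three}, this function is constant or takes at least three values. If it is constant for both $w$ and $w'$, then $w-w'$ lies in the subgroup of those $h$ for which $c_2(\cdot+h)-c_2$ is constant. Hence either the two graphs are parallel hyperplanes of $W$, or their sum has density at least $(3-2/p)/p$ in its coset.

Let $\Omega\subseteq K/W$ be the set of cosets in which $S_1+S_2$ has density less than $(3-2/p)/p$. The density is at least $1/p$ in every coset and at most $2/p$ on average, so
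$$\mu(\Omega)\ge\frac{p-2}{2p-2}>\frac1p .$$
For $z\in\Omega$ and almost every $k$, the slices of $S_1$ over $k$ and of $S_2$ over $z-k$ are parallel hyperplanes. So their direction is invariant under the subgroup generated by $\Omega-\Omega$. This subgroup has index less than $p$, and hence is the whole of $K/W$.

Thus $S_1$ and $S_2$ are invariant under a common subgroup of index $p$ in $W$. By the choice of $K$, that subgroup is trivial, so $W=\langle\delta\rangle$. Consequently $\delta$ generates every finite quotient of $K$. If $K_0$ is the identity component, then $K=K_0$ or $K=K_0\oplus\langle\delta\rangle$.

\textit{Step 3: the two remaining cases.} If $K=K_0$, then Proposition~\ref{kneser} gives a character of infinite order mapping $S_1$ into an arc of length $1/p$. This contradicts Proposition~\ref{spectrum}.

Otherwise, let $A_a,B_b\subseteq K_0$ be the non-null slices of $S_1,S_2$ over $a\delta,b\delta$, with measures $\alpha_a,\beta_b$ in $K_0$. Each set has at least two slices, and $\sum\alpha_a=\sum\beta_b=1$. The slices of $S_1+S_2$ have total measure at most $2$. We may assume that the largest of all these numbers, $\alpha$, belongs to $S_1$. If $S_2$ has $k$ slices, then $\alpha\ge1/k$.

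Adding the largest slice to $S_2$ gives total measure at least $\sum_b\min(1,\alpha+\beta_b)$. This sum equals $k\alpha+1$ if no term equals $1$, and is at least $2+(k-2)\alpha$ otherwise. So it is at least $2$. If $k<p$, then by the Cauchy--Davenport inequality $S_1+S_2$ has a further non-null slice, which is impossible. So $k=p$, which forces $\alpha=1/p$. Thus all slices have measure $1/p$.

Now $A_a+B_b$ has measure $2/p$ and, up to a null set, depends only on $a+b$. The preimage of a proper arc determines its character up to sign. So by Proposition~\ref{kneser}, all slices are preimages of arcs under one surjection $\theta:K_0\to\mathbb R/\Z$. The centres $r_a,s_b$ of these arcs satisfy $r_{a+1}+s_b=r_a+s_{b+1}$, whence $r_a=r_0+ah/p$ for an integer $h$. The character $k+a\delta\mapsto\theta(k)-ah/p$ has infinite order and maps $S_1$ into an arc of length $1/p$. This again contradicts Proposition~\ref{spectrum}.
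\end{proof}

\section{Reduction to countably many positions}\label{seccount}

Let the limit matrix be degenerate. By Proposition~\ref{count}, Lemma~\ref{coset}, and the countability of $\Gamma$, there is a character $\psi$ of prime order $q$ such that $F_x$ is supported on a level set of $\psi$ for a non-null set of $x$. Then $\psi\in Z$.

The values of $\psi_j$ are $q$th roots of unity, so Proposition~\ref{spectrum} gives $\E\psi_j=0$ for all but finitely many $j$. This forces $q=p$ and makes these $\psi_j$ injective. Passing to an equivalent matrix, we may assume that $\psi=\omega^{\Phi+\ell}$, where $\ell$ depends on finitely many positions. Put
$$Q(x,g)=\E[f1_{\Phi=g}\mid\cS]=\int_{\psi=\omega^{g+\ell(x)}}F_x\,d\mu,\qquad U_g=\{x:Q(x,g)=1\}.$$
The set $U=\bigcup_gU_g$ has positive measure.

\begin{proposition}\label{junta}
Each $U_g$ is $\cJ$-measurable up to a null set.
\end{proposition}

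\begin{proof}
Fix $s\ne0$ in $\Z_p$. Let $\mathcal C_s$ consist of all $v\in L^2(X)$ whose Fourier weight on
$$\{\xi:\ \xi_j=-s\text{ for some }j\notin R\}$$
can be made arbitrarily small by a choice of a finite set $R$. This is a closed subspace. It is enough to show that $1_{U_g}\in\mathcal C_s$ for all $s\neq0$, because then $1_{U_g}$ is a limit of functions of finitely many positions.

Let $h=(f-1)\omega^{-s\Phi}$, and let $\Pi_j$ be the projection onto the frequencies with $\xi_j=-s$. Then $\Pi_jh=0$ for all $j$. Put $w=T_\lambda h$ and $\partial_jw=w-\E_jw$, where $\E_j$ averages over $x_j$. For a polynomial $G$ we have
$$G(w)=G(\E_jw)+G'(\E_jw)\,\partial_jw+O(|\partial_jw|^2).$$
The projection $\Pi_j$ annihilates the first two terms, so $\|\Pi_jG(w)\|_2^2=O(\|\partial_jw\|_4^4)$.

By hypercontractivity~\cite[Chapter 10]{OD}, there is $r\in(2,4]$, depending only on $p$ and $\lambda$, such that $\|T_{\sqrt\lambda}v\|_r\le\|v\|_2$ for all $v$. The numbers $I_j=\|\partial_jT_{\sqrt\lambda}h\|_2^2$ have the finite sum $\sum_\xi|\xi|\lambda^{|\xi|}|\hat h(\xi)|^2$. Since $w$ is bounded, $\|\partial_jw\|_4^4=O(I_j^{r/2})$. For the finite set $R=\{j:I_j>\eta\}$ we obtain
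$$\sum_{j\notin R}\|\Pi_jG(w)\|_2^2=O(\eta^{r/2-1}).$$
So $G(w)\in\mathcal C_s$. By~\eqref{noise}, also $G(L)\in\mathcal C_s$, where $L=\E[h\mid\cS]=\sum_gQ(\cdot,g)\omega^{-sg}$. Finally, $|L|\le1$ and $U_g=\{L=\omega^{-sg}\}$. Hence $((1+\omega^{sg}L)/2)^N\to1_{U_g}$ as $N\to\infty$.
\end{proof}

\begin{proposition}\label{Qfree}
Almost every diagonal has a point in $U$ and satisfies
\begin{equation}\label{zf}
0\notin\supp Q(x^1,\cdot)+\dots+\supp Q(x^p,\cdot).
\end{equation}
\end{proposition}

\begin{proof}
Call $x$ \textit{tame} if $|\supp Q(x,\cdot)|\le2$. We claim that $F_x$ is then a function of $\psi$. Suppose that $\widehat{F_x}(u)\ne0$ for some $u\notin\langle\psi\rangle$. The function $s\mapsto\widehat{F_x}(u\psi^s)$ is a nonzero combination of two characters of $\Z_p$, so it vanishes at most once. Thus $u\psi^s\in Z$ for all $s$ except possibly one value $s_0$. By Parseval's identity,
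$${\rm Var}(u_j\psi_j^{s_0})=\sum_{s\ne s_0}|\E u_j\psi_j^s|^2$$
for all but finitely many $j$. Proposition~\ref{spectrum} now gives $u\psi^{s_0}\in\cU_0\cap\Gamma=\{1\}$, a contradiction.

If a diagonal has a tame point, then averaging each $F_{x^i}$ over the kernel of $\psi$ does not change their convolution. Since $\psi(t)=\omega^{\sum_i\ell(x^i)}$, almost every such diagonal satisfies~\eqref{zf}. The Cauchy--Davenport inequality then gives
$$\sum_i\bigl(|\supp Q(x^i,\cdot)|-1\bigr)\le p-2 .$$
So the diagonal has a point in $U$ and at least three tame points.

Exchanging the components of two points in one position therefore leaves a tame point. Hence the event that a diagonal meets $U$ is invariant, up to null sets, under such exchanges. It has positive measure, and it depends on countably many positions by Proposition~\ref{junta}. By Kolmogorov's zero-one law, it has measure $1$.
\end{proof}

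\begin{proof}[Proof of Lemma~\ref{structure}]
The profile is $P=\E[Q\mid\cJ]$, and $P(\cdot,g)=1$ on $U_g$ by Proposition~\ref{junta}. Suppose that $P$ is not zero-free. Almost every diagonal meets $U$. So there are $\eta>0$ and $g_1,\dots,g_p$ with sum zero such that, on a non-null set of diagonals, $x^p\in U_{g_p}$ and $P(x^i,g_i)>2\eta$ for all $i<p$. Take $\gamma,c$ from Proposition~\ref{hit}.

By martingale convergence, there are a finite set $R$ and a diagonal $(y^i)$ of $\Z_p^R$ with two properties. For $i<p$, on the plane $x_R=y^i$ the function $P(\cdot,g_i)$ is at $L^1$-distance less than $\min(\gamma,\eta)$ from a constant exceeding $2\eta$. On the plane $x_R=y^p$, the set $U_{g_p}$ has density greater than $1-c$.

Characters of finite degree are $\cJ$-measurable, so on these planes $Q$ and $P$ have the same Fourier coefficients of finite degree. By Proposition~\ref{hit}, the mean of $\prod_{i<p}Q(x^i,g_i)$ over the diagonals extending $(y^i)$ is at least $c$. Hence the mean of $\prod_{i\le p}Q(x^i,g_i)$ is positive, contrary to~\eqref{zf}.
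\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainp}]
Suppose that the first condition holds and the second fails for some $\varepsilon$. Choose a subsequence whose $r$th term has no suitable contraction with $k\le r$. Apply Lemma~\ref{structure} to its limit matrix. The mean of $\sum_{g_1+\dots+g_p=0}\prod_iP(x^i,g_i)$ is zero. For a large enough finite set $R$, it stays below $\varepsilon$ when $P$ is replaced by $P_R=\E[P\mid x_R]$.

The contraction to the positions in $R$ is $B(y,z)=P_R(y,z+\sum_{j\in R}y_j)$, so $\zeta(B)<\varepsilon$. By transfer, infinitely many terms of the subsequence are equivalent to matrices with such an $|R|$-contraction, a contradiction.

Conversely, let $\zeta(B)\le\varepsilon$. Call a point \textit{light} if the corresponding entry $B(y,z)$ is less than $\eta$. Light points contribute at most $p\eta$ to $\E f$. The values $z_i$ on a diagonal sum to zero, so a random diagonal has no light point with probability at most $\varepsilon\eta^{-p}$. Thus
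$$\Lambda(f,\dots,f)\le p^{p+1}\eta+p^p\varepsilon\eta^{-p},$$
and it remains to take $\eta=\varepsilon^{1/(p+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainsym}]
If the theorem fails, there is a degenerate limit matrix with the stated symmetry. We may assume that it is as in Lemma~\ref{structure}. Let $R_0$ be the set of at most two positions outside the large orbit, and let $P$ depend on the countable set $R\supseteq R_0$.

The symmetries acting trivially on $x_{R_0}$ form a subgroup of finite index, so its orbits outside $R_0$ are infinite. A random element of this subgroup almost surely moves a given finite subset of $R\setminus R_0$ off itself. By saturation, some element $\sigma$ moves all of $R\setminus R_0$ off itself. So $U$ and $\sigma^{-1}U$ are conditionally independent given $x_{R_0}$, with equal conditional measures. Their intersection is therefore non-null.

On this intersection $f$ is supported both on a level set of $\Phi$ and on a level set of $\Phi\circ\sigma$, with $\cJ$-measurable levels. Since $f\le p$ and $\E[f\mid\cJ]=1$, the pair $(\Phi,\Phi\circ\sigma)$ is not conditionally uniform given $\cJ$. Hence $\Phi\circ\sigma=s\Phi+\ell'$, where $s\ne0$ and $\ell'$ depends on finitely many positions. Up to a constant, $\ell'$ is a sum of functions of one component, each a difference of two bijections.

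Symmetry now gives $P(x,g)=P(\sigma x,sg+\ell'(x))$. The function $P(\sigma x,\cdot)$ does not depend on the positions in $R\setminus R_0$. Fixing generic values outside $R$, we obtain
$$P(x,g)=C(x_{R_0},\,g+\ell''(x))$$
for some function $C$, where $\ell''$ is a finite sum of zero-sum functions of single components outside $R_0$. Enlarging $R_0$ if necessary, assume that $|R_0|=2$.

By~\eqref{prof}, the matrix $(C(a,b,a+b))_{a,b}$ is doubly stochastic, so it has a positive diagonal $(a_i,b_i)$. On almost every diagonal extending it, the values $g_i=a_i+b_i-\ell''(x^i)$ have $P(x^i,g_i)>0$ and sum to zero. So $P$ is not zero-free, a contradiction.
\end{proof}

\section{Zero-sum diagonals for order $5$}\label{secfive}

Let $p=5$. Two bijections of $\Z_5$ are in the same \textit{class} if they differ by a constant. The members of a class have the same parity. The $24$ classes are represented by
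\begin{itemize}
\item the four linear maps, of which $2a$ and $3a$ are odd;
\item the ten transpositions, for which $\pi-{\rm id}$ takes the values $0,0,0,e,-e$;
\item the ten translated conjugates of $(12)(34)$ and $(13)(24)$, for which $\pi-{\rm id}$ takes the values $0,e,e,-e,-e$.
\end{itemize}
We call the last ten \textit{double transpositions}. The two with a given fixed point represent classes $\rho$ and $-\rho$. Classes are \textit{adjacent} if they have members that differ by a transposition. Put
$$\Sigma(\pi_1,\dots,\pi_5)=\{\pi_1(a_1)+\dots+\pi_5(a_5):\ a_1,\dots,a_5\text{ are distinct}\}.$$

\begin{proposition}\label{quint}
If $\Sigma(\pi_1,\dots,\pi_5)\ne\Z_5$, then, up to order, the classes of the $\pi_i$ are of one of the following types:
\begin{itemize}
\item[\rm(I)] $(\pi,\pi,\pi,\pi,\rho)$, where possibly $\rho=\pi$;
\item[\rm(II)] $(\pi,\pi,\pi,\pi',\pi')$ with $\pi,\pi'$ adjacent;
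\item[\rm(III)] $(\pi,\pi,\pi,3\pi,4\pi)$, or $(\pi,\pi,\pi,\rho,-\rho)$ with $\rho\ne\pm\pi$ of the same parity as $\pi$.
\end{itemize}
If $|\Sigma|\le2$, then all five classes coincide.
\end{proposition}

\begin{proof}
Suppose first that no class occurs three times. We may then assume that $\pi_1,\pi_2,\pi_3$ lie in distinct classes, and that so do $\pi_4,\pi_5$. Put $u=\pi_2-\pi_1$ and $w=\pi_3-\pi_1$. For a $3$-set $T\subset\Z_5$, let
$$\Sigma_T=\{u(a)+w(b):\ a,b\in T,\ a\ne b\}.$$
Clearly $|\Sigma_T|<5$. If $|\Sigma_T|=4$, then $\pi_4-\pi_5$ is constant on the complementary pair. Three such pairs cannot form a forest, by Proposition~\ref{three}.

We may reorder $\pi_1,\pi_2,\pi_3$, apply a common permutation to the arguments, and multiply by a common nonzero scalar. This makes $\pi_1={\rm id}$ and brings $(\pi_2,\pi_3)$ to a row of the following table.
$$
\begin{array}{ll|cc|lc}
\pi_2&\pi_3&u&w&T&|\Sigma_T|\\ \hline
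2a&3a&01234&02413&012,\ 123,\ 234&4\\
2a&(01)&01234&14000&012&5\\
2a&(12)(34)&01234&01414&012&5\\
4a&(01)&03142&14000&012,\ 014,\ 023&4\\
4a&(12)(34)&03142&01414&012,\ 013,\ 034&4\\ \hline
(01)&(02)&14000&20300&023&5\\
(01)&(04)&14000&40001&014&5\\
(12)&(34)&01400&00014&123,\ 124,\ 134&4\\ \hline
(12)(34)&(23)(04)&01414&40141&012&5\\
(12)(34)&(24)(03)&01414&30223&013&5\\
(13)(24)&(24)(03)&02233&30223&013&5
\end{array}
$$
To see this, use conjugation by affine maps. The first block covers triples with two proportional classes. If there are none and the parities differ, we take the class of exceptional parity as ${\rm id}$. The other two are then transpositions, giving the second block (note that $(14)=-(23)$). If the parities agree, the other two are double transpositions with distinct fixed points, which we move to $0$ and $1$. Every row gives a contradiction.

So we may take three of the bijections to be ${\rm id}$ and the others to be ${\rm id}+u$ and ${\rm id}+w$. Outside type (I), both $u$ and $w$ are nonconstant. Let $s\notin\Sigma$ and $v=s-w$. Then $u(a)\ne v(b)$ for $a\ne b$. So each common value of $u$ and $v$ is taken once by each function, at the same point.

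If one of $u,v$ is injective, then $u=v$, which gives the first quintuple in (III). Assume that neither is. If $u$ has values $0,e,e,-e,-e$, then $v$ has values $0,\pm2e$ and takes $0$ only where $u$ does. This gives the second quintuple in (III), and the same holds with $u$ and $w$ interchanged.

There remains the case of two transpositions. If $u$ has values $0,0,0,e,-e$, then, up to the sign of $e$, the function $v$ has values $2e,2e,2e,e,3e$. The value $e$ is taken at the same point, so the transpositions coincide. This is type (II).

Finally, $|\Sigma|$ equals $3$ in type (II) and $4$ in type (III). In type (I) it is the number of values of $\rho-\pi$.
\end{proof}

We record two consequences for quintuples with $\Sigma\neq\Z_5$.
\begin{itemize}
\item[(a)] If two adjacent classes occur, then no third class occurs.
\item[(b)] In a quintuple $(\pi,\pi,\pi,\rho,\rho')$ with $\rho,\rho'\ne\pi$, the classes $\pi$ and $\rho'$ determine $\rho$.
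\end{itemize}

A doubly stochastic matrix $D$ \textit{contains} a bijection $\pi$, and its class, if $D(a,\pi(a))>0$ for all $a$. By the Birkhoff theorem, $D$ is a convex combination, with positive coefficients, of all the bijections it contains. Let $J$ be the $5\times5$ all-ones matrix.

\begin{proposition}\label{row}
\begin{enumerate}
\item A doubly stochastic matrix that contains at most two classes contains at most two members of each.
\item If $J$ is a linear combination of permutation matrices from at most three classes, then the five members of each class have equal coefficients.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Three members of a class have the form $\pi-e,\pi,\pi+e$. A matrix containing them contains five classes adjacent to $\pi$.

2. Let $\alpha_\pi(c)$ be the coefficient of $\pi+c$. For $s\neq0$ put $\beta_\pi=\sum_c\alpha_\pi(c)\omega^{sc}$. Then $\sum_\pi\beta_\pi\omega^{s\pi(a)}=0$ for all $a$. If some $\beta_\pi\ne0$, then another $\beta_\rho\ne0$, and $|\beta_\pi+\beta_\rho\omega^{s(\rho-\pi)(a)}|$ does not depend on $a$. So $\rho-\pi$ takes at most two values, contrary to Proposition~\ref{three}. Hence each $\alpha_\pi$ is constant.
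\end{proof}

Now let $P$ be a zero-free profile, and fix a position $j$. For a point $y$ in the remaining positions, the matrix
$$D(y)=\bigl(P(y^{j\to a},z+a)\bigr)_{a,z}$$
is doubly stochastic. On almost every diagonal, any bijections $\pi_i$ contained in $D(y^i)$ satisfy $0\notin\Sigma(\pi_1,\dots,\pi_5)$. Call the position $j$ \textit{special} if type (II) occurs on a non-null set of diagonals.

A \textit{rearrangement} of a diagonal changes its permutations in finitely many positions. We work with \textit{generic} diagonals, all of whose rearrangements avoid the null sets under consideration. Almost every diagonal is generic.

Given a generic diagonal and a position $k\ne j$, form a $5\times5$ \textit{array} of matrices. Its cell $(i,b)$ holds the matrix with entries $D((y^i)^{k\to b})(a,z+b)$. By~\eqref{prof}, each row of the array sums to $J$. A \textit{selection} is a set of five cells in distinct rows and columns. Selections correspond to rearrangements in position $k$, and the shifts by $b$ affect neither the classes nor $\Sigma$.

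\begin{proposition}\label{ordinary}
If $j$ is not special, then there is a bijection $\pi$ such that, for almost every $y$, the entry $D(y)(a,z)$ depends on $(a,z)$ only through $z-\pi(a)$.
\end{proposition}

\begin{proof}
In types (I) and (III) exactly one class is repeated, and any three terms of the quintuple determine it. So on a generic diagonal the repeated class does not depend on the choice of bijections, and it is invariant under rearrangements. By the zero-one law, it is almost surely a fixed class $\pi$.

Let $N$ be the set of $y$ for which the conclusion fails, and suppose that $N$ is non-null. For $y\in N$ the matrix $D(y)$ contains a class other than $\pi$. So a generic diagonal has at most two points in $N$.

We use the following observation. Suppose that almost every line meeting $N$ meets it at least $m$ times. Then a generic diagonal can be rearranged so that $y^m\in N$, with $y^1,\dots,y^{m-1}$ unchanged. Indeed, by the zero-one law some point of $N$ differs from $y^m$ in finitely many positions. We move this point within $N$, one position at a time, until it differs from $y^1,\dots,y^{m-1}$ in each of those positions.

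The hypothesis holds for $m=2$, because the rows of an array sum to $J$. Take a generic diagonal with $y^1\in N$, rearrange it so that $y^2\in N$, and form the array for any position $k$. Every $N$-cell of row $1$ lies in a selection with an $N$-cell of row $2$. By (b), it contains just one class other than $\pi$.

If row $1$ had only two $N$-cells, then $J$ would be a combination of at most three classes, one of which is used with between one and four members. This contradicts Proposition~\ref{row}. So the hypothesis holds for $m=3$. Applying the observation with $m=1,2,3$ gives a generic diagonal with three points in $N$, a contradiction.
\end{proof}

\begin{proposition}\label{special}
If $P$ has a special position, then there is a zero-free profile with no special positions.
\end{proposition}

\begin{proof}
Let $j$ be special, with classes represented by $\pi$ and $\pi'=\pi\circ(a_1\,a_2)$. Put $e=\pi(a_1)-\pi(a_2)$. We say that $\pi+c$ and $\pi'+c$ have \textit{level} $c$. If five such bijections have levels $c_i$ and both classes occur, then
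\begin{equation}\label{levels}
\Sigma=c_1+\dots+c_5+\{0,e,-e\}.
\end{equation}
Call a matrix \textit{wide} if it contains at least two levels. By~\eqref{levels} and the Cauchy--Davenport inequality, we have the following.
\begin{itemize}
\item[(c)] A selection cannot offer two levels in each of two cells with both classes present for all four choices.
\end{itemize}
Call a generic diagonal \textit{split} if $D(y^2),D(y^3)$ contain the class $\pi$ and $D(y^4),D(y^5)$ contain the class $\pi'$. Consider an array of a split diagonal. Number its columns so that the diagonal corresponds to the cells $(i,i)$.

\textit{Step 1: all cells contain only the classes $\pi$ and $\pi'$.} For the cell $(1,1)$ this follows from (a), and by symmetry we may assume that this cell contains $\pi$. Every cell except $(4,5)$ and $(5,4)$ lies in a selection with two other cells $(i,i)$ that supply both classes. So (a) applies to all these cells.

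Suppose that $(4,5)$ contains a third class $\rho$. If $(5,4)$ contains a class other than $\pi$, then by (b) the cell $(4,5)$ contains no class besides $\pi$ and $\rho$. Row $4$ then contradicts Proposition~\ref{row}. Otherwise, that proposition shows that $\pi'$ occurs in at least three cells of row $5$, hence in a cell $(5,b)$ with $b\le3$. The cells $(4,5),(5,b),(b,4)$ and the two remaining cells $(i,i)$ then contradict (a). The cell $(5,4)$ is treated in the same way.

By Proposition~\ref{row}, a class that occurs in a row now occurs there with all five levels, and in at least three cells. Choose $a_0\ne a_1,a_2$. The levels of a cell $D$ are those $c$ for which $D(a_0,\pi(a_0)+c)>0$. In row $i$ these entries form a doubly stochastic matrix $\nu_i$, indexed by cells and levels. In particular, a row with a wide cell has at least two of them.

\textit{Step 2: every cell of row $1$ lies in a split selection.} Call one of the rows $2,\dots,5$ \textit{deficient} if some of its cells lacks the class prescribed for that row. A deficient row has a cell with two members of its class.

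Then no other row has a wide cell. Otherwise we could choose that wide cell in a second column, and a cell with the opposite class in a third row and a third column, contrary to (c). So at most one row is deficient. It has at least three suitable cells, and the claim follows.

\textit{Step 3: if the cell $(1,1)$ is not wide, then no cell of row $1$ is wide, and all of them contain the same classes.} Suppose that row $1$ has a wide cell. By Step 2, no row is deficient. By (c), no other row has a wide cell, since the remaining three rows supply both classes. So $\nu_2,\dots,\nu_5$ are the matrices of bijections $\rho_2,\dots,\rho_5$.

For every $\rho_1$ contained in $\nu_1$, the set $\Sigma(\rho_1,\dots,\rho_5)$ avoids $0,\pm e$ by~\eqref{levels}. By Proposition~\ref{quint}, $\rho_1$ is in the class of $\rho_2$. Thus all cells of row $1$ have the same number of levels, a contradiction. So each cell of row $1$ has one level, and a class that occurs in this row occurs in all five cells.

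\textit{Step 4: the new profile.} On a generic diagonal of type (II), at most one of the three matrices supplying $\pi$ is wide, by (c). So there is a non-null set of split diagonals with $D(y^1)$ not wide. By Steps 1--3, changing finitely many components of $y^1$ keeps $D(y^1)$ not wide and preserves its set of classes. By the zero-one law, almost all $D(y)$ have one level $c(y)$ and the same set of classes. This set must be $\{\pi,\pi'\}$.

Replace each $D(y)$ by the matrix of $\pi+c(y)$. The levels in each row of an array are distinct, so this defines a profile. By~\eqref{levels}, its sums along diagonals avoid $0,\pm e$. Thus it is zero-free, and $|\Sigma|\le2$ in every position. So no position is special.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nofive}]
Suppose that a zero-free profile $P$ exists. By Propositions~\ref{special} and~\ref{ordinary}, we may assume that for every $j$ there is a bijection $\pi_j$ such that $P(y^{j\to a},g+\delta_j(a))$ does not depend on $a$, where $\delta_j(a)=a+\pi_j(a)$. Note that $\sum_a\delta_j(a)=0$.

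By martingale convergence, there are $g$, a finite set $R$, and $y^0\in\Z_5^R$ such that $P(y,g)>0$ on more than $4/5$ of the plane $y_R=y^0$. With positive probability, all five points of a random diagonal fall into this set after their components in $R$ are replaced by $y^0$. Then
$$g+\sum_{j\in R}\bigl(\delta_j(y^i_j)-\delta_j(y^0_j)\bigr)\in\supp P(y^i,\cdot),\qquad i=1,\dots,5 .$$
These five values sum to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main5}]
If the theorem fails, there are polystochastic matrices $A_m$ of order $5$ with dimensions $d_m\to\infty$ and $\per A_m=o(120^{d_m})$. Their limit matrix is degenerate. Lemma~\ref{structure} gives a zero-free profile, which contradicts Lemma~\ref{nofive}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLM} A. Bhangale, S. Khot, Y. P. Liu, D. Minzer, On approximability of satisfiable $k$-CSPs: VI, arXiv:2411.15133.

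\bibitem{BKM} A. Bhangale, S. Khot, D. Minzer, On approximability of satisfiable $k$-CSPs: V, preprint, 2024.

\bibitem{BDM} T. Boothby, M. DeVos, A. Montejano, A new proof of Kemperman's theorem, arXiv:1301.0095.

\bibitem{ChW} B. Child, I. M. Wanless, Multidimensional permanents of polystochastic matrices, arXiv:2004.14148.

\bibitem{Gol} R. Goldblatt, \textit{Lectures on the Hyperreals}, Springer, 1998.

\bibitem{HHM} J. H\k{a}z{\l}a, T. Holenstein, E. Mossel, Product space models of correlation: between noise stability and additive combinatorics, \textit{Discrete Analysis} 2018:20.

\bibitem{Kem} J. H. B. Kemperman, On small sumsets in an abelian group, \textit{Acta Math.} 103 (1960), 63--88.

\bibitem{Kn} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \textit{Math. Z.} 66 (1956), 88--110.

\bibitem{OD} R. O'Donnell, \textit{Analysis of Boolean Functions}, Cambridge University Press, 2014.

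\bibitem{PPTV} A. L. Perezhogin, V. N. Potapov, A. A. Taranenko, S. Yu. Vladimirov, Characterization of polystochastic matrices of order $4$ with zero permanent, arXiv:2410.09546.

\bibitem{PPV} A. L. Perezhogin, V. N. Potapov, S. Yu. Vladimirov, Every latin hypercube of order $5$ has transversals, arXiv:2311.14997.

\bibitem{T16} A. A. Taranenko, Permanents of multidimensional matrices: properties and applications, \textit{J. Appl. Ind. Math.} 10 (2016), 567--604.

\bibitem{T17} A. A. Taranenko, Transversals, plexes, and multiplexes in iterated quasigroups, arXiv:1709.03071.

\bibitem{T20} A. A. Taranenko, Transversals, near transversals, and diagonals in iterated groups and quasigroups, arXiv:2006.03786.

\bibitem{Tij} R. Tijdeman, Decomposition of the integers as a direct sum of two subsets, in: \textit{Number Theory (Paris, 1992--1993)}, Cambridge University Press, 1995, 261--276.

\bibitem{Wan} I. M. Wanless, Transversals in latin squares: a survey, in: \textit{Surveys in Combinatorics 2011}, Cambridge University Press, 2011, 403--437.

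\end{thebibliography}

\end{document}
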